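\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf Ties as vectors: a short proof of the $\frac{e}{e-1}$ bound\\
for truthful House Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the House Allocation problem, objects are assigned without payments to agents who
rank some of them, possibly with ties. Krysta, Manlove, Rastegari and Zhang proved that
a random serial dictatorship, adapted to ties and to weighted agents, is universally
truthful and Pareto optimal, and approximates a maximum weight matching within a factor
of $\frac{e}{e-1}$. Their analysis follows trading graphs through a long case
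distinction. We give a short and self-contained proof of the full theorem. Each tie is
replaced by a single vector with indeterminate entries. The mechanism then becomes a
serial dictatorship without ties, in which every agent takes the first vector on his list
that lies outside the span of those already taken. The ratio follows from an inclusion of
subspaces, a dimension count and one integral.
\end{abstract}

\noindent
{\bf Keywords:} House Allocation problem; Serial dictatorship; Ties; Truthfulness;
Systems of distinct representatives

\section{Introduction}
An instance of the \emph{House Allocation problem} (HA) consists of agents and
indivisible objects. Every agent wants one object and privately ranks those he would
accept. A mechanism collects the rankings and returns a matching. We would like the
matching to be Pareto optimal and large, and we would like no agent to gain by lying.

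For strict rankings there is a classical solution: order the agents at random and let
each take his favourite remaining object. Its guarantee on size rests on a simple
monotonicity property, namely that inserting an agent into the order can only enlarge the
set of objects taken by the others' turns. Ties make this property harder even to state.
An agent who is indifferent among several objects must be allowed to change objects
later, so the set of objects taken no longer tells us what the next agent can obtain.

Krysta, Manlove, Rastegari and Zhang \cite{KMRZ} showed that ties nevertheless cost
nothing in the approximation ratio, even when the agents have weights. For this they
introduce a second implementation of their mechanism, define a threshold in five cases,
and prove dominance and monotonicity lemmas by several pages of reasoning about frozen
parts of trading graphs.

\paragraph{Contributions of this paper.}
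We give a new proof of the main theorem of \cite{KMRZ}, for the same mechanism and under
the same hypotheses. For arbitrary ties, incomplete lists and nonnegative weights:
\begin{enumerate}
\item The mechanism is Pareto optimal and universally truthful. This remains so when
weights are private, provided that they cannot be overstated (Theorem~\ref{thm:truth}).
\item The expected weight of its matching is at least $1-\frac1e$ times the maximum
weight of a matching (Theorem~\ref{thm:ratio}).
\end{enumerate}
We assume nothing beyond elementary linear algebra and calculus. The lower bounds in
\cite{KMRZ} are separate results, and we do not revisit them.

\paragraph{Discussion of technical contributions.}
The idea is to describe the state of the mechanism by a subspace instead of a set of
objects. A tie $\{a,b\}$ of agent $1$ becomes the vector
$x_{1a}\mathbf{e}_a+x_{1b}\mathbf{e}_b$, whose coefficients are indeterminates. Its span
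contains neither $\mathbf{e}_a$ nor $\mathbf{e}_b$, which records that a later agent can
still have either object. Once a later agent claims $a$, the span contains both, which
records that both are gone. No agent ever has to exchange his vector for another, so the
monotonicity argument for strict rankings works again (Lemma~\ref{lem:mono}). The
threshold has a single definition: it marks the turn at which a given vector enters the
span. The analysis never needs to know who holds which object.

\paragraph{Related work.}
Serial dictatorship with ties goes back to Svensson \cite{Svensson}, and the link between
distinct representatives and linear independence is due to Edmonds \cite{Edmonds}. The
constant $1-\frac1e$ comes from the RANKING algorithm of Karp et al.\ \cite{KVV}, which
Bhalgat et al.\ \cite{BCK} related to random serial dictatorship. The random scores for
weighted agents are those of Aggarwal et al.\ \cite{AGKM}. Our probabilistic step is the
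threshold argument of Devanur et al.\ \cite{DJK}, written without linear programming as
in Eden et al.\ \cite{EFFS}. The closing integral also appears in the analysis of
first-price auctions by Syrgkanis and Tardos \cite{ST}.

The closest earlier argument is that of Wang and Wong \cite{WW}. They show that the
greedy algorithm is $(1-\frac1e)$-competitive for unweighted online matching in random
order, when the matched offline vertices must be independent in a matroid. They too take
as threshold the time at which an element enters the span, and compare the runs with and
without one vertex. Lemmas~\ref{lem:mono} and~\ref{lem:threshold} are versions of their
steps, with a dimension count in place of their convex programming duality. Their model
has neither weights nor reassignment within ties. What we add is the observation that a
whole tie can be treated as one element, so that an argument of this kind proves the
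entire theorem of \cite{KMRZ}.

Krysta and Zhang \cite{KZ} extended truthful House Allocation to matroid and knapsack
constraints at the objects, and Hathcock et al.\ \cite{HJPSZ} extended RANKING to agents
with matroid rank valuations. We use neither result.

\paragraph{Organisation of the paper.}
Section~2 fixes notation and introduces the vectors. Section~3 treats the mechanism for a
fixed order of the agents, and Section~4 randomises the order. Section~5 proves the
approximation ratio, and Section~6 concludes. The Appendix checks that both algorithms of
\cite{KMRZ} implement the rule analysed here.

\section{Definitions and preliminary observations}
Let $N=\{1,\dots,n_1\}$ be the agents and $O$ the finite set of objects. Agent $i$ has a
weight $w_i\ge0$ and a \emph{preference list}: a sequence of disjoint nonempty subsets of
$O$, called his \emph{classes}, from best to worst. He is indifferent within a class. The
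objects in his classes are \emph{acceptable}, and he strictly prefers each of them to
being unmatched. Any other object is no better than being unmatched.

A \emph{matching} $\mu$ gives distinct acceptable objects $\mu(i)$ to some of the agents.
Its weight $w(\mu)$ is the total weight of these agents, and $\OPT$ is the largest weight
of a matching. A matching is \emph{Pareto optimal} if no other matching is at least as
good for everyone and strictly better for someone. A deterministic mechanism is
\emph{truthful} if, whatever the others report, no agent can obtain a strictly better
outcome by a false report. A randomised mechanism is \emph{universally truthful} if it is
truthful for every outcome of its random choices, and \emph{Pareto optimal} if its output
always is.

Call sets $C_1,\dots,C_k\subseteq O$ \emph{matchable} if there are distinct objects
$a_1\in C_1,\dots,a_k\in C_k$. Take an indeterminate $x_{ia}$ for each $i\in N$ and
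$a\in O$, and let $K$ be the field of rational functions in these indeterminates over
$\mathbb{Q}$. To each class $C$ of each agent $i$ we attach the vector
\[
v(i,C)=\sum_{a\in C}x_{ia}\mathbf{e}_a\in K^{O},
\]
where the $\mathbf{e}_a$ are the unit vectors. These vectors are used only in the
analysis.

\begin{lemma}[Edmonds \cite{Edmonds}]\label{lem:edmonds}
Let $C_1,\dots,C_k$ be classes of distinct agents $i_1,\dots,i_k$. They are matchable if
and only if $v(i_1,C_1),\dots,v(i_k,C_k)$ are linearly independent.
\end{lemma}
\begin{proof}
The vectors are independent if and only if the matrix having them as rows has a nonzero
$k\times k$ minor. The nonzero terms in the expansions of these minors are the monomials
$\pm x_{i_1a_1}\cdots x_{i_ka_k}$ with distinct $a_1\in C_1,\dots,a_k\in C_k$. Different
choices give different monomials, so nothing cancels.
\end{proof}

\section{The truthful mechanism SDMT}
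\subsection{Mechanism SDMT}
The \emph{Serial Dictatorship Mechanism with Ties} (SDMT) serves the agents in a given
order $\sigma$.
\begin{quote}
On his turn, an agent \emph{commits} to his best class that is matchable together with
the classes committed to earlier. If he has no such class, he does not commit. At the
end, the committed agents receive distinct objects from their committed classes, and the
others stay unmatched.
\end{quote}
The committed classes are matchable at all times, so the last step is possible. Our
results hold however it is carried out. The algorithms SDMT-1 and SDMT-2 of \cite{KMRZ}
are two ways of executing this rule (Proposition~\ref{prop:impl}).

\subsection{Properties of SDMT}
\begin{lemma}\label{lem:best}
Let $\mu$ be the output of SDMT and let $i$ be an agent. Let $\nu$ be an assignment of
distinct objects in which every committed predecessor of $i$ has an object of his
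committed class. Then $i$ does not strictly prefer $\nu$ to $\mu$.
\end{lemma}
\begin{proof}
We may assume that $\nu$ gives $i$ an acceptable object. Then $\nu$ shows that the class
of this object is matchable together with the earlier commitments. So $i$ commits to this
class or to a better one.
\end{proof}

\begin{corollary}\label{cor:pareto}
The output $\mu$ of SDMT is Pareto optimal.
\end{corollary}
\begin{proof}
Otherwise take a matching $\nu$ that dominates $\mu$, and the first agent $i$ in $\sigma$
who strictly prefers $\nu$. His predecessors are indifferent between $\mu$ and $\nu$,
contradicting Lemma~\ref{lem:best}.
\end{proof}

Now regard each preference list as a list of vectors, and say that an agent \emph{takes}
the vector of the class to which he commits. By Lemma~\ref{lem:edmonds}, SDMT reads as
follows.
\begin{quote}
\emph{Each agent in turn takes the first vector on his list, if there is one, that lies
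outside the span of the vectors taken so far.}
\end{quote}
For a sequence $\sigma$ of distinct agents, let $V(\sigma)$ be the span of the vectors
taken when this rule is run on $\sigma$. Its dimension is the number of agents who
commit. Write $\sigma-i$ for $\sigma$ with agent $i$ deleted, if he is present.

\begin{lemma}[Monotonicity]\label{lem:mono}
$V(\sigma-i)\subseteq V(\sigma)$.
\end{lemma}
\begin{proof}
Follow the two runs side by side, with current spans $U$ for $\sigma-i$ and $V$ for
$\sigma$. They agree until the turn of $i$, which can only enlarge $V$. Suppose that
$U\subseteq V$ before the turn of a later agent $j$, and that $j$ adds a vector $v$ to
$U$. All vectors ahead of $v$ on his list lie in $U$, and hence in $V$. So either $v$ is
already in $V$, or $j$ adds it to $V$ as well. Thus every turn preserves $U\subseteq V$.
\end{proof}

\section{Randomised mechanism with weights and ties}
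The mechanism \emph{Random SDMT}, which is Algorithm~3 of \cite{KMRZ}, has two steps.
\begin{enumerate}
\item Draw independent uniform $Y_1,\dots,Y_{n_1}\in[0,1]$, and give agent $i$ the
\emph{score}
\[
b_i=w_i\bigl(1-e^{Y_i-1}\bigr).
\]
\item Run SDMT on the order $\sigma$ of decreasing scores, putting the smaller index
first when scores are equal.
\end{enumerate}

\begin{theorem}\label{thm:truth}
Random SDMT is Pareto optimal and universally truthful. This holds even if agents report
their weights as well as their lists, provided that no weight can be overstated.
\end{theorem}
\begin{proof}
Pareto optimality is Corollary~\ref{cor:pareto}. Fix $Y_1,\dots,Y_{n_1}$ and the reports
of all agents but $i$. Let $\mu$ be the output when $i$ tells the truth, and $\nu$ the
output when he reports any list and any weight at most $w_i$. The second report does not
raise his score. Hence his predecessors in the truthful run are still served first, in
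the same order, and they make the same commitments. By Lemma~\ref{lem:best}, $i$ does not
strictly prefer $\nu$ to $\mu$.
\end{proof}

\section{Analysis of the approximation ratio}
Let $\mu$ be the output of Random SDMT and $M$ its set of matched agents. Fix a maximum
weight matching $\mu^*$, with set of matched agents $M^*$. For $i\in M^*$, let $z_i$ be
the vector of the class of $i$ that contains $\mu^*(i)$. By Lemma~\ref{lem:edmonds}, the
vectors $z_i$ are linearly independent.

For $i\in M^*$, consider the run on $\sigma-i$. Define the \emph{threshold} $\theta_i$ as
the score of the agent whose turn first brings $z_i$ into the span, and put $\theta_i=0$
if this never happens. Note that $\theta_i$ does not depend on $Y_i$.

\begin{lemma}\label{lem:threshold}
For every outcome of $Y_1,\dots,Y_{n_1}$:
\begin{enumerate}
\item[(a)] if $i\in M^*$ and $b_i>\theta_i$, then $i\in M$;
\item[(b)] $\sum_{i\in M^*}\theta_i\le\sum_{j\in M}b_j$.
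\end{enumerate}
\end{lemma}
\begin{proof}
(a) The predecessors of $i$ form an initial segment of $\sigma-i$, and their scores all
exceed $\theta_i$. So $z_i$ is still outside the span when the turn of $i$ comes, and he
takes some vector.

(b) For $t>0$, let $\sigma_t$ be the initial segment of $\sigma$ formed by the agents
with score at least $t$. If $\theta_i\ge t$, then
$z_i\in V(\sigma_t-i)\subseteq V(\sigma_t)$ by Lemma~\ref{lem:mono}. Since the $z_i$ are
independent,
\[
|\{i\in M^*:\theta_i\ge t\}|\;\le\;\dim V(\sigma_t)\;=\;|\{j\in M:b_j\ge t\}|.
\]
Integrating over $t>0$ gives (b).
\end{proof}

\begin{theorem}\label{thm:ratio}
For weighted agents whose lists may contain ties, Random SDMT satisfies
$\E[w(\mu)]\ge(1-\frac1e)\,\OPT$. In particular, it is an $\frac{e}{e-1}$-approximation
to a maximum weight Pareto optimal matching.
\end{theorem}
\begin{proof}
As $b_j\le w_j$ for all $j$, the two parts of Lemma~\ref{lem:threshold} give
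\begin{equation}\label{eq:split}
w(\mu)=\sum_{j\in M}(w_j-b_j)+\sum_{j\in M}b_j
\;\ge\;\sum_{i\in M^*}\Bigl((w_i-b_i)\,\one[b_i>\theta_i]+\theta_i\Bigr).
\end{equation}
Take $i\in M^*$ and condition on all $Y_j$ with $j\ne i$, which fixes $\theta_i\ge0$. As
$y$ goes from $0$ to $1$, the score $b=w_i(1-e^{y-1})$ falls from $(1-\frac1e)w_i$ to
$0$, and $db=-(w_i-b)\,dy$. Therefore
\[
\E_{Y_i}\bigl[(w_i-b_i)\,\one[b_i>\theta_i]\bigr]
=\int_0^{(1-1/e)w_i}\one[b>\theta_i]\,db
\;\ge\;\Bigl(1-\frac1e\Bigr)w_i-\theta_i .
\]
So the term for $i$ on the right of \eqref{eq:split} has expectation at least
$(1-\frac1e)w_i$. Summing over $M^*$ completes the proof.
\end{proof}

\section{Conclusion}
Once each tie is viewed as one vector, the $\frac{e}{e-1}$ bound is no harder to prove
with ties than without them. The proof needs only that the matchable families of classes
behave like the independent sets of a matroid. Whether some other universally truthful
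Pareto optimal mechanism has a ratio below $\frac{e}{e-1}$, a question raised in
\cite{KMRZ}, is not addressed by this argument.

\section*{Appendix}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{lemma}{0}
This appendix only identifies the algorithms of \cite{KMRZ} with the rule of Section~3
and recovers the running time. The proofs above do not depend on it.

In both algorithms, each agent $j$ who has been served successfully has a class $C_j$ and
\emph{owns} a nonempty subset of it. The owned sets are disjoint, and at the end each
owner keeps one of his objects. Call an object \emph{spare} if it is unowned or if its
owner has another object. A class $C$ of the current agent $i$ is tested by a search. The
search starts from the objects of $C$, passes from each non-spare object to all objects
in its owner's class, and succeeds if it reaches a spare object. To \emph{shift} along a
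simple search path ending at a spare object, give the first object to $i$, and give each
subsequent object to the former owner of the one before it. Each algorithm selects the
best class whose search succeeds.
\begin{itemize}
\item SDMT-1 always shifts. Every owner then has one object, and the search is the usual
search for an augmenting path.
\item SDMT-2 gives $i$ all unowned objects of the selected class if there are any, and
shifts otherwise. All objects of previously selected classes are then owned. So its
search succeeds exactly when $C$ has an unowned object or leads to an owner of several
objects, which is the trading graph test for a ``labelled'' agent in \cite{KMRZ}.
\end{itemize}

\begin{proposition}\label{prop:impl}
SDMT-1 and SDMT-2 both implement SDMT. Moreover, SDMT can be run in time
$O(n_1^2\gamma+m)$, where $\gamma$ is the size of a largest class and $m$ is the total
length of the preference lists.
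\end{proposition}
\begin{proof}
Both kinds of update keep the owned sets disjoint, nonempty and inside their owners'
classes. If the search from $C$ succeeds, a shift shows that $C$ is matchable together
with the classes $C_j$. If it fails, the $k$ objects reached have $k$ distinct owners.
The class $C$ and the $k$ classes of these owners all lie within those $k$ objects, so
they are not matchable. Hence both algorithms select the classes prescribed by SDMT.

In SDMT-1, an object reached by a failed search leads to no spare object, so it need not
be explored again during the same turn. A turn thus scans the current agent's list and
each earlier committed class at most once. Summing over the turns gives the time bound.
\end{proof}

\end{document}
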